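\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Which Cultures Survive?\\ Convergence and Typical Outcomes under Selection and Influence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kempe, Kleinberg, Oren and Slivkins model selection and influence by a flow of population on a graph of cultural types, with a parameter $\alpha\ge1$ measuring the preference for one's own type. In their local model, where people meet only those of similar types, convergence was known just for stars and short paths. It was also open where a random population ends up, even when everyone meets everyone.

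We prove that the local model converges on every graph, from every starting state, for every $\alpha\geq 1$. For $\alpha>1$ we characterize its stable equilibria, which settles a conjecture of Kempe et al., and we show that almost every population converges to one of them. For non-integer $\alpha>1$ we determine exactly which sets of types survive with positive probability: the independent sets in which every other type has fewer than $\alpha$ neighbors, and which come within distance two of every type. When everyone meets everyone, the answer is the maximal independent sets. These almost-sure results rest on an exact formula for the expansion of volume by the flow.
\end{abstract}

\noindent{\bf Keywords:} social networks, selection, influence, opinion formation, convergence.

\section{Introduction}

\paragraph{Selection and Influence.}
People come to resemble those they meet, and they mostly meet those they already resemble. The first tendency, \emph{influence}, erases differences. The second, \emph{selection}, protects them. Axelrod~\cite{Ax} asked why cultural differences persist when both are at work. To answer this within a model, one needs to know whether a population settles down and, if it does, which cultures remain.

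Kempe, Kleinberg, Oren and Slivkins~\cite{KKOS} introduced a model that captures what is common to Axelrod's process, to bounded-confidence opinion dynamics~\cite{HK}, and to language competition~\cite{AS}, and that allows an arbitrary similarity structure on the cultures. We answer both questions for the two main instances of their model.

\paragraph{The Model.}
There is a set $V$ of $n$ types, and a fraction $x_u$ of the population has type $u$. An \emph{interaction graph} $\cS$ on $V$ records who can meet whom. A subgraph $\cT$ of $\cS$, the \emph{influence graph}, records who can convert whom. Both are simple and undirected, with neighborhoods $S_u$ and $T_u$. People give weight $\alpha\ge1$ to their own type when choosing a partner, so the \emph{interaction mass} of $u$ is
\[
M_u=\alpha x_u+\sum_{v\in S_u}x_v .
\]
The masses evolve by
\begin{equation}\label{eq:model}
\dot x_u=\sum_{v\in T_u}f_{v\to u},\qquad
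f_{v\to u}=p\,x_ux_v\Big(\frac1{M_v}-\frac1{M_u}\Big),
\end{equation}
where $f_{v\to u}=0$ if $x_ux_v=0$. In continuous time the conversion probability $p\in(0,1]$ only sets the unit of time, and we take $p=1$. In the \emph{global model} $\cS$ is complete. In the \emph{local model} $\cS=\cT$.

Adjacency, distance and independence always refer to $\cT$. A type is \emph{active} if its mass is positive, and the active types form the \emph{support}. An equilibrium is \emph{Lyapunov-stable} if trajectories that start close enough to it remain arbitrarily close forever. Probabilities refer to a starting state drawn uniformly from the simplex.

Kempe et al.\ proved that the global model converges, and that for $\alpha>1$ its stable equilibria are those with independent support. For the local model they proved convergence on the 3-path, on stars when $\alpha<2$, and on paths with at most five nodes when $\alpha=1$. Among the problems they left open are these three:
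\begin{enumerate}
\item Does the local model converge on every graph?
\item Are its equilibria that are stable for all $\alpha>1$ exactly those whose active types are at pairwise distance at least three?
\item Does a random population converge to an independent set, and what can be predicted about the limit?
\end{enumerate}

\subsection*{The present work: Typical Outcomes on an Arbitrary Graph}

\paragraph{Convergence, Stability, and Survival in the Local Model.}
Write $\deg_J(v)=|T_v\cap J|$. Call a set $J$ of types \emph{$\alpha$-sparse} if it is independent and $\deg_J(v)<\alpha$ for all $v\notin J$. Call it \emph{2-dominating} if every type is within distance two of $J$. We prove the following for the local model on every graph.
\begin{itemize}
\item For every $\alpha\ge1$, every trajectory converges, in continuous and in discrete time (Theorem~\ref{thm:conv}).
\item For every $\alpha>1$, the stable equilibria are exactly the states with $\alpha$-sparse support (Theorem~\ref{thm:stable}). This gives a positive answer to the second question.
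\item For every $\alpha>1$, almost every trajectory converges to a stable equilibrium (Theorem~\ref{thm:main}).
\item For every non-integer $\alpha>1$, a set is the support of the limit with positive probability \emph{if and only if} it is $\alpha$-sparse and 2-dominating. Convergence is almost surely exponential (Theorem~\ref{thm:main}).
\end{itemize}

\paragraph{Interpretations of the Results.}
Stability says only that the surviving cultures are far apart. Consensus on any single type is stable, so stability cannot explain why diversity persists. The last result does explain it: the dynamics almost surely leaves no large region of the graph empty. For non-integer $\alpha>1$ and maximum degree $\Delta$, at least $n/(1+\Delta^2)$ types survive, although some may have small mass.

For $1<\alpha<2$, the possible outcomes are the \emph{maximal} sets of types at pairwise distance at least three. On a path of opinions, consecutive survivors are therefore three, four or five steps apart. On a hypercube of cultural traits they form a maximal single-error-correcting code. The ``religion'' graph of~\cite{KKOS} is a triangle of moderate types, each with an extreme type attached. It has just four outcomes: consensus on one of the three moderate types, or coexistence of all three extreme ones.

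\paragraph{Arbitrary Interaction Graphs.}
Our main tool applies to every pair $\cT\subseteq\cS$. In the coordinates $\log x_u$, the flow expands volume at a rate equal to $\alpha-1$ times a measure of the contact between adjacent types. The volume that can be reached in time $t$ is only polynomial in $t$, so such contact must be rare. For $\alpha>1$, the expected number of conversions per person up to time $t$ is $O\big(\frac{\alpha}{\alpha-1}\,n\log t\big)$, and almost surely any limit has independent support (Theorem~\ref{thm:seg}). In the global model, the typical outcomes are exactly the maximal independent sets (Corollary~\ref{cor:global}).

\paragraph{Additional related work.}
The closest work is by Mai, Panageas and Vazirani~\cite{MPV}. They proved almost-sure convergence to an independent set for a simplified variant of the global model, using the center-stable manifold theorem, and left the original dynamics open. Mooij and Kryven~\cite{MK} showed that a competitive Lotka--Volterra system almost surely selects a maximal independent set. Linearization is much less useful in the local model. Its equilibria form continua, and its vector field need not be differentiable where a whole neighborhood has died out. Balko et al.~\cite{Bol} studied the complexity of finding a nearest equilibrium of the local model.

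Several of our ingredients come from evolutionary dynamics. Losert and Akin~\cite{LA} proved convergence of the classical selection equation using a quadratic potential and a weighted sum of logarithms, and our convergence proof uses analogous quantities. Our discrete-time estimate is in the spirit of Kingman's inequality~\cite{Ki}. Volume in logarithmic coordinates is a standard tool for proving instability~\cite{EA,CP,Fl}, and Hirota~\cite{Hi} combines volume preservation with a polynomial bound on the reachable region to obtain null sets for replicator dynamics. What we add is the expansion formula for~\eqref{eq:model}, and a combinatorial argument showing that the reachable region grows too slowly to accommodate the expansion.

\section{Observations on the General Model}

Let $B$ be the adjacency matrix of $\cS$ with $\alpha$ on the diagonal, so that $M=Bx$. Write $x(Z)=\sum_{v\in Z}x_v$. The dynamics is $\dot x_u=x_ug_u$, where
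\[
g_u=\sum_{v\in T_u}x_v\Big(\frac1{M_v}-\frac1{M_u}\Big)\in[-1,n].
\]
Inactive types stay inactive and can be deleted, so we assume that all masses are positive unless we say otherwise. In the coordinates $\ell_u=\log x_u$ we have $\dot\ell=g$. This vector field is smooth and bounded, so its time-$t$ map is a diffeomorphism of $\R^n$. It is unchanged when $x$ is rescaled. Hence a scale-invariant property holds almost surely if and only if it holds for Lebesgue-almost every $\ell(0)\in\R^n$. We drop the normalization $x(V)=1$ only when computing volumes.

\begin{lemma}\label{lem:pot}
Let $D=\sum_{uv\in\cT}x_ux_v(M_u-M_v)^2/(M_uM_v)$. Along every trajectory $\int_0^\infty D\,dt<\infty$. Every limit point satisfies $M_u=M_v$ on each edge with two active ends, and so is an equilibrium.
\end{lemma}

\begin{proof}
The bounded function $\frac12x^\top Bx$ has derivative $\sum_uM_u\dot x_u=D$. Since $M_u\le\alpha$, each function $x_ux_v(M_u-M_v)^2$ with $uv\in\cT$ is integrable in time. Its derivative is bounded, so it tends to zero.
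\end{proof}

Define the \emph{activity} $a$ and its time integral $K$ by
\[
a=\sum_{uv\in\cT}x_ux_v\Big(\frac1{M_u^2}+\frac1{M_v^2}\Big),\qquad K(t)=\int_0^ta\,ds .
\]
The total rate of conversions, counted in both directions, is $\sum_{uv\in\cT}x_ux_v(1/M_u+1/M_v)\le\alpha a$.

\begin{lemma}\label{lem:vol}
The map $\ell(0)\mapsto\ell(t)$ has Jacobian determinant $e^{(\alpha-1)K(t)}$.
\end{lemma}

\begin{proof}
We have $\partial M_u/\partial x_u=\alpha$. For $v\in T_u\subseteq S_u$ we have $\partial M_v/\partial x_u=1$. Therefore
\[
\sum_u\frac{\partial g_u}{\partial\ell_u}
=\sum_u\sum_{v\in T_u}x_ux_v\Big(\frac{\alpha}{M_u^2}-\frac1{M_v^2}\Big)=(\alpha-1)a,
\]
and Liouville's formula applies.
\end{proof}

\begin{theorem}\label{thm:seg}
For all $\cT\subseteq\cS$, all $\alpha>1$ and all $t\geq0$,
\[
\mathbb E\,e^{(\alpha-1)K(t)}\le\big(e(1+t)\big)^n .
\]
Almost surely, $(\alpha-1)K(t)\le(n+2)\log t$ for all large $t$. In particular, almost every trajectory that converges has a limit with independent support, and every Lyapunov-stable equilibrium has independent support.
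\end{theorem}

\begin{proof}
Let the $x_u(0)$ be independent exponential variables of mean one, with average $\bar x$. The normalized vector is uniform on the simplex, is independent of $\bar x$, and determines $K$. Put $\beta=1/(1+t)$. By Lemma~\ref{lem:vol} and conservation of mass,
\[
\Gamma(\beta)^n=\int_{\R^n}\prod_ux_u^\beta e^{-x_u}\,d\ell
=\mathbb E\Big[e^{(\alpha-1)K(t)}\prod_u\frac{x_u(t)^\beta}{x_u(0)}\Big].
\]
Since $x_u(t)\ge e^{-t}x_u(0)$, the AM--GM inequality shows that the last product is at least $e^{-n}\bar x^{-n(1-\beta)}$. Jensen's inequality gives $\mathbb E\,\bar x^{-n(1-\beta)}\ge1$, and $\Gamma(\beta)\le1/\beta$. This proves the first bound.

Markov's inequality and the Borel--Cantelli lemma give $(\alpha-1)K(2^k)\le(n+1)\log 2^k$ for all large $k$. The second bound follows because $K$ is non-decreasing.

If the masses of two adjacent types stay bounded below, then $K$ grows linearly. This happens only on a null set, which proves the last two assertions.
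\end{proof}

Given a set $I$, we call a type outside $I$ \emph{near} if it has a neighbor in $I$, and \emph{far} otherwise.

\section{The Global Model}

Here $M_u=1+(\alpha-1)x_u$, so flow goes from lighter types to heavier ones. We use two results of Kempe et al.~\cite[Theorems 3.4 and 3.5]{KKOS}: every trajectory converges, and for $\alpha>1$ every state with independent support is Lyapunov-stable.

\begin{corollary}\label{cor:global}
In the global model with $\alpha>1$, the support of the limit is almost surely a maximal independent set. Every maximal independent set occurs with positive probability.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:seg}, the support $I$ of the limit $x^*$ is almost surely independent. For a near type $v$, the rate $g_v$ tends to $\sum_{u\in I\cap T_v}x_u^*(1/M_u^*-1)<0$, so $x_v$ decays exponentially. Suppose that far types exist. A heaviest far type $w$ loses mass only to near types, so $g_w\ge-\sum_{v\text{ near}}x_v$. This bound is integrable. Hence the largest far mass stays bounded below, contrary to the definition of $I$.

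Conversely, start close to a state whose support is a maximal independent set $I$. The trajectory stays close. Every type outside $I$ is near, so its rate stays below a negative constant.
\end{proof}

\section{The Local Model}

From now on $\cS=\cT$. Put $r_u=x_u/M_u\in(0,1/\alpha]$. Since $x(T_u)/M_u=1-\alpha r_u$, we have
\begin{equation}\label{eq:local}
\dot\ell=Br-\mathbf 1,\qquad a=\sum_ur_u(1-\alpha r_u).
\end{equation}
We often use the fact that $r_v\le x_v/x_u$ whenever $u$ and $v$ are adjacent.

\begin{theorem}\label{thm:conv}
For every graph and every $\alpha\ge1$, every trajectory of the local model converges to an equilibrium. The same holds in discrete time, for every $p\in(0,1]$.
\end{theorem}

The idea is to look near a least degenerate limit point. There, the direction of any possible drift defines an almost conserved quantity, which rules out that drift. The changes needed for discrete time are in Appendix~\ref{app:disc}.

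\begin{proof}
Call an edge $uv$ \emph{tied} at a state if $M_u=M_v$ there. Among the limit points with the largest number of active types, choose one, $y$, with the fewest tied edges. Let $A$ be its support and $Q$ its set of tied edges. Take $\kappa>0$ and a small closed ball $U$ around $y$ such that, on $U$, we have $x_u\ge\kappa$ for $u\in A$ and $|M_u-M_v|\ge\kappa$ for edges $uv\notin Q$. By the choice of $y$, every limit point in $U$ has support $A$ and tied edges $Q$.

Suppose that the trajectory does not converge to $y$. After shrinking $U$, we find intervals $[s_k,t_k]$ with $s_k\to\infty$, during which the trajectory lies in $U$, such that $x(s_k)\to y$ and $x(t_k)\to z\ne y$. Put $c=z-y$. This vector is supported on $A$, and its entries sum to zero.

Call a function \emph{negligible} if the integral of its absolute value over $[s_k,t_k]$ tends to zero. By Lemma~\ref{lem:pot}, $D$ is negligible. For an edge $uv\notin Q$ we have on $U$
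\begin{equation}\label{eq:negl}
|f_{v\to u}|\le D/\kappa,\qquad x_ux_v\le\alpha^2D/\kappa^2 .
\end{equation}

Let $P$ be a connected component of the graph $(V,Q)$. The flows into and out of $P$ are negligible, so $c(P)=0$. Both $M(y)$ and $M(z)$ are constant on $P$, so $Bc$ has a constant value $\lambda$ there. Every edge inside $A$ is tied, so no edge joins $A\cap P$ to $A\setminus P$. By the symmetry of $B$,
\[
\lambda\,y(P)=\sum_{u,v\in A\cap P}y_uB_{uv}c_v=\sum_{v\in P}c_vM_v(y)=0 .
\]
Thus $Bc$ vanishes on every component that meets $A$.

It follows that if $(Bc)_v\ne0$, then $v$ is joined to some $u\in A$ by an edge outside $Q$. In that case $r_v\le x_ux_v/\kappa^2$ is negligible by~\eqref{eq:negl}. So by~\eqref{eq:local},
\[
\frac d{dt}\sum_{u\in A}c_u\ell_u=\sum_v(Bc)_v\,r_v
\]
is negligible. Integrating and letting $k\to\infty$ gives $\sum_{u\in A}(z_u-y_u)(\log z_u-\log y_u)=0$. Hence $z=y$, a contradiction.
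\end{proof}

\subsection{Characterization of Lyapunov-Stable Equilibria}

For the rest of this section $\alpha>1$. Let $\theta\in(0,1]$ be the least value of $|d/\alpha-1|$ over integers $d\ge0$ with $d\ne\alpha$.

\begin{theorem}\label{thm:stable}
A state is a Lyapunov-stable equilibrium of the local model if and only if its support is $\alpha$-sparse.
\end{theorem}

For $\alpha\le2$, a set is $\alpha$-sparse exactly when its members are at pairwise distance at least three. Such a set remains sparse for all larger $\alpha$. We obtain Conjecture 4.6 of~\cite{KKOS}.

\begin{corollary}
A state is a Lyapunov-stable equilibrium for every $\alpha>1$ if and only if its active types are at pairwise distance at least three.
\end{corollary}

The next lemma shows that a sparse set persists once it outweighs its competitors. Theorem~\ref{thm:stable} needs only the case $I=\emptyset$. Later we use the general case to protect tiny types that live far from the bulk of the population.

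\begin{lemma}\label{lem:shield}
Let $J$ be $\alpha$-sparse and $I\subsetneq J$. Let $Z$ consist of the types outside $J$ that are far from $I$ or have a neighbor in $J\setminus I$. Suppose that from time $s$ on,
\begin{equation}\label{eq:settled}
r_v\le\frac\theta{4n}\quad\text{and}\quad M_v\ge M_w\qquad\text{for all near $v$ and far $w$.}
\end{equation}
Let $\mu=\min_{w\in J\setminus I}x_w(s)$, and suppose that the mass $\delta$ of $Z$ at time $s$ is at most $\theta\mu/(16\alpha)$. Then at all later times $x(Z)\le\delta$, and $x_w\ge x_w(s)-2\delta/\theta>\mu/2$ for all $w\in J\setminus I$.
\end{lemma}

\begin{proof}
We work on the maximal time interval on which $x(Z)\le\theta\mu/(8\alpha)$ and $x_w\ge\mu/2$ for all $w\in J\setminus I$. Every type outside $Z$ is near or belongs to $J$. Let $Z_1\subseteq Z$ be the set of neighbors of $J\setminus I$. The net flow into $v\in Z_1$ from outside $Z$ is
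\[
x_v\sum_{u\in T_v\setminus Z}\Big(r_u-\frac{x_u}{M_v}\Big)
\le x_v\Big(\frac{\deg_J(v)}\alpha+\frac\theta4-1+\frac{\alpha x(Z)}{M_v}\Big)\le-\frac\theta2x_v,
\]
where we used $M_v\ge\mu/2$. A type in $Z\setminus Z_1$ is far and has no neighbor in $J$, so by~\eqref{eq:settled} it receives no flow from outside $Z$. Hence $\frac d{dt}x(Z)\le-\frac\theta2x(Z_1)$, and so $\int x(Z_1)\,dt\le2\delta/\theta$. Finally, $\dot x_w\ge-x(Z_1)$ for $w\in J\setminus I$. This gives the stated bounds. They are strictly stronger than the two that define the interval, so the interval is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $x^*$ have $\alpha$-sparse support $J$. Apply Lemma~\ref{lem:shield} with $I=\emptyset$, so that $Z=V\setminus J$ and~\eqref{eq:settled} is vacuous. After a perturbation of size $\delta$, the mass outside $J$ stays $O(\delta)$, and each type in $J$ loses $O(\delta)$. By conservation of mass, the trajectory stays within $O(\delta)$ of $x^*$.

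Conversely, let $x^*$ be stable, with support $J$. By Theorem~\ref{thm:seg}, $J$ is independent. Suppose that $\deg_J(v)\ge\alpha$ for some $v$. Then $v$ has two neighbors $u,u'\in J$. Start close to $x^*$ with support $J\cup\{v\}$ and, exchanging names if needed, with $x_u>x_{u'}$. By stability the masses on $J$ stay bounded below.

Each $w\in J\cap T_v$ has $r_w=x_w/(\alpha x_w+x_v)\ge1/\alpha-O(x_v)$. So $\dot\ell_v\ge-O(x_v)$, which means that $1/x_v$ grows at most linearly. Hence $\int x_v\,dt=\infty$. Also $\dot\ell_u-\dot\ell_{u'}=\alpha(r_u-r_{u'})$ has the sign of $x_u-x_{u'}$. Therefore $x_u/x_{u'}$ increases, and $M_u-M_{u'}=\alpha(x_u-x_{u'})$ stays bounded below. At every time, one of the edges $uv$ and $u'v$ then contributes at least a constant multiple of $x_v$ to $D$. This contradicts Lemma~\ref{lem:pot}.
\end{proof}

\subsection{Characterization of Typical Outcomes}

\begin{theorem}\label{thm:main}
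Consider the local model on any graph, with $\alpha>1$.
\begin{itemize}
\item[(a)] Almost every trajectory converges to a Lyapunov-stable equilibrium.
\item[(b)] If $\alpha$ is not an integer, then almost surely the support of the limit is also 2-dominating, and the distance to the limit is $O(e^{-\theta t})$, with a constant depending on the starting state.
\item[(c)] Every $\alpha$-sparse 2-dominating set is the support of the limit for a non-empty open set of starting states.
\end{itemize}
\end{theorem}

The difficulty lies among the types whose mass tends to zero. Such a type can dominate its own neighborhood for a long time, feed other types, and then be eliminated. A priori this could recur forever at smaller and smaller scales. We show that these episodes move $\ell(t)$ away from a straight line by at most $O(e^{\eps K(t)})$. Since volume expands by $e^{(\alpha-1)K(t)}$, almost surely $K$ is bounded, and the theorem follows for non-integer $\alpha$. Integer $\alpha$ requires a finer count, given in Appendix~\ref{app:int}.

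Below, $C$ denotes constants that depend only on $n$ and $\alpha$. Call $u$ a \emph{leader} if $x_u>x(T_u)$, or equivalently if $r_u>1/(\alpha+1)$. The set $L(t)$ of leaders is independent. For an independent set $J$ put $\gamma(J)=B\mathbf 1_J/\alpha-\mathbf 1$, so that
\[
\gamma_v(J)=0\ \text{ for }v\in J,\qquad \gamma_v(J)=\deg_J(v)/\alpha-1\ \text{ for }v\notin J .
\]
Considering leaders and non-leaders separately gives $|r_u-\mathbf 1_L(u)/\alpha|\le(\alpha+1)r_u(1-\alpha r_u)$. Hence by~\eqref{eq:local},
\begin{equation}\label{eq:drift}
\|\dot\ell-\gamma(L)\|_\infty\le Ca .
\end{equation}

The \emph{cost} of a time interval is the increase of $K$ over it. Since $|\dot\ell_u|\le n$, the functions $\log r_u$ and $\log a$ are Lipschitz in time, with constants $2n$ and $4n$. When $L$ changes, some $r_u$ equals $1/(\alpha+1)$, so $a\ge(\alpha+1)^{-2}$. Thus every unit interval on which $L$ is not constant costs at least some $c_0=c_0(n,\alpha)>0$.

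It is essential in the next lemma that the number of phases does not depend on $b$.

\begin{lemma}\label{lem:phase}
For every $b>0$ there is $\tau=\tau(b,n,\alpha)$ with the following property. Every bounded time interval of cost at most $b$ splits into at most $n+1$ subintervals, called \emph{phases}. Each phase has an independent set $J$ such that $L=J$ on the phase, except on a set of times of measure at most $\tau$.
\end{lemma}

\begin{proof}
Cut the interval into unit pieces and a shorter remainder. Delete the remainder and the pieces on which $L$ is not constant. With $N=\lceil b/c_0\rceil+1$, we have deleted measure at most $N$. What is left consists of at most $N$ \emph{runs}, on each of which $L$ is constant.

Fix $1=\tau_0<\tau_1<\dots<\tau_{N+1}$, increasing sufficiently fast in terms of $b$, $n$ and $\alpha$. For some $j\le N$, no run has length in $(\tau_j,\tau_{j+1}]$. Call a run \emph{long} if its length exceeds $\tau_{j+1}$. The times outside long runs have measure at most $\sigma=N(\tau_j+1)$. It suffices to show that the leader sets $J$ and $J'$ of two consecutive long runs satisfy $J'=J$ or $|J'|<|J|$. We can then group the long runs by leader set, and take $\tau=N(\tau_N+1)$.

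Let the first run end at $s$ and the second begin at $s'\le s+\sigma$. Put $\rho=e^{-2n\sigma}/(\alpha+1)$. A type that is a leader at one of these two times has $r\ge\rho$ at the other.

\emph{Every $v\in J'\setminus J$ has $\deg_J(v)>\alpha$.} Suppose first that $\deg_J(v)=0$. On the first run $\dot\ell_v\le-1+Ca$, while always $\dot M_v/M_v\ge-1$. So $\frac d{dt}\log r_v\le Ca$, and going back from $s$ we get $r_v\ge\rho e^{-Cb}$ on the whole run. As $v$ is not a leader there, $a\ge r_v/(\alpha+1)$.

Suppose next that $1\le\deg_J(v)\le\alpha$, and let $u\in J$ be a neighbor of $v$. Then $x_v/x_u\ge\rho$ at time $s$, and $\dot\ell_v-\dot\ell_u\le Ca$ on the first run. So $x_v/x_u\ge\rho e^{-Cb}$ on the whole run, and $a\ge r_u^2\,x_v/x_u$.

In both cases the run costs at least $\tau_{j+1}\rho e^{-Cb}/(\alpha+1)^2$. This exceeds $b$ by the choice of $\tau_{j+1}$, a contradiction.

\emph{Every $u\in J\setminus J'$ has $\deg_{J'}(u)\le\alpha$.} Otherwise $\gamma_u(J')\ge\theta$. Let $v\in J'$ be a neighbor of $u$. We have $x_u/x_v\ge\rho$ at time $s'$. By~\eqref{eq:drift}, at the end of the second run $x_u/x_v\ge\rho e^{\theta\tau_{j+1}-Cb}>1$. This is impossible because $v$ is a leader.

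If $J'\subseteq J$ we are done. Otherwise, let $q$ be the number of edges between $J$ and $J'$. Both sets are independent, so all these edges join $J\setminus J'$ to $J'\setminus J$. Therefore $\alpha|J'\setminus J|<q\le\alpha|J\setminus J'|$, and $|J'|<|J|$.
\end{proof}

\begin{lemma}\label{lem:range}
Suppose that $\alpha$ is not an integer, and that a trajectory converges to a state with $\alpha$-sparse support $I$. Put $E(t)=\|\ell(t)-t\gamma(I)\|_\infty$. For every $\eps>0$ there is $R$, depending on the trajectory, such that $E(t)\le Re^{\eps K(t)}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Choose $t_*$ after which $I\subseteq L(t)$ and~\eqref{eq:settled} holds. Fix $b$, and write $O_b(1)$ for quantities bounded in terms of $b$, $n$ and $\alpha$. Consider a phase from Lemma~\ref{lem:phase} that starts at a time $s\ge t_*$ and has set $J$. By~\eqref{eq:drift}, on this phase
\begin{equation}\label{eq:phase}
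\ell(t)=\ell(s)+(t-s)\gamma(J)+O_b(1).
\end{equation}
We claim that throughout the phase
\begin{equation}\label{eq:step}
E(t)\le C_1E(s)+O_b(1),\qquad\text{where } C_1=1+2(n+1)/\theta .
\end{equation}
This is clear if $J=I$ or if the phase has length at most $\tau+1$. Otherwise $L=J$ at some time in $[s,s+\tau+1]$. So $J\supsetneq I$, and the types in $J\setminus I$ are far. As $E$ is $(n+1)$-Lipschitz, it suffices to show that the phase has length at most $2E(s)/\theta+O_b(1)$. We use that every type $v$ has $\ell_v(s)\ge-s-E(s)$, and every far type $w$ has $\ell_w(s)\le-s+E(s)$. Since $\alpha$ is not an integer, there are two cases.

\emph{Case 1: some $v$ has $\deg_J(v)>\alpha$.} As $I$ is sparse, $v$ has a neighbor $w\in J\setminus I$. By~\eqref{eq:phase},
\[
\ell_v(t)-\ell_w(t)\ge\theta(t-s)-2E(s)-O_b(1).
\]
Once the right side is positive, $w$ is not a leader. The phase can then continue for time at most $\tau$.

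\emph{Case 2: $J$ is $\alpha$-sparse.} Let $Z$ be as in Lemma~\ref{lem:shield}. Every $v\in Z$ has $\ell_v(s)\le-s+E(s)+O_b(1)$. Indeed, either $v$ is far, or it is lighter than a neighbor in $J\setminus I$ at some time in $[s,s+\tau+1]$. By~\eqref{eq:phase}, for all $v\in Z$ and $w\in J\setminus I$,
\[
\ell_v(t)-\ell_w(t)\le2E(s)-\theta(t-s)+O_b(1).
\]
If the phase lasted longer than $2E(s)/\theta$ plus a suitable $O_b(1)$, Lemma~\ref{lem:shield} would apply. The masses on $J\setminus I$ would then stay bounded below forever, contrary to the definition of $I$.

This proves~\eqref{eq:step}. The interval $[t_*,t]$ splits into at most $K(t)/b+1$ intervals of cost at most $b$. Iterating~\eqref{eq:step} over their phases gives
\[
E(t)\le C_1^{(n+1)(K(t)/b+1)}\big(E(t_*)+O_b(1)\big).
\]
Since $C_1$ does not depend on $b$, we can take $b=(n+1)\log C_1/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
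(a) By Theorems~\ref{thm:seg} and~\ref{thm:conv}, almost every trajectory converges to a state with independent support $I$. Then $r_u\to1/\alpha$ for $u\in I$, so $\liminf\dot\ell_v\ge\gamma_v(I)$ for $v\notin I$. Masses are bounded, so $\deg_I(v)\le\alpha$. Equality is impossible for non-integer $\alpha$. For integer $\alpha$ it has probability zero by Lemma~\ref{lem:int}. So $I$ is almost surely $\alpha$-sparse, and Theorem~\ref{thm:stable} applies.

(b) We first show that $K(\infty)<\infty$ almost surely. Put $\eps=(\alpha-1)/(2n)$. For an $\alpha$-sparse set $I$ and an integer $R$, let $\mathcal E\subseteq\R^n$ be the set of starting points for which $E(t)\le Re^{\eps K(t)}$ for all $t$. By (a) and Lemma~\ref{lem:range}, these countably many closed sets cover almost all of $\R^n$.

Fix $t$. The part of $\mathcal E$ on which $k\le K(t)<k+1$ is mapped at time $t$ into a cube of side $2Re^{\eps(k+1)}$. By Lemma~\ref{lem:vol}, its volume is at most
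\[
(2Re^{\eps(k+1)})^ne^{-(\alpha-1)k}\le CR^ne^{-(\alpha-1)k/2}.
\]
Summing over integers $k\ge k_0$ shows that the part of $\mathcal E$ with $K(t)\ge k_0$ has volume at most $CR^ne^{-(\alpha-1)k_0/2}$, \emph{uniformly in $t$}. Let $t\to\infty$ and then $k_0\to\infty$. We get $K(\infty)<\infty$ almost everywhere on $\mathcal E$.

Now assume $K(\infty)<\infty$. Each change of leaders costs $c_0$ within a unit interval, so $L(t)$ is eventually a constant set $J$. By~\eqref{eq:drift}, $\ell(t)-t\gamma(J)$ converges. Hence the masses on $J$ have positive limits. For $v\notin J$ the rate $\gamma_v(J)$ is non-zero and cannot be positive, so $x_v=O(e^{-\theta t})$. Thus $J=I$. For $u\in I$ we have $|\dot x_u|\le2x(T_u)$, which gives the rate of convergence.

Suppose that some type $w$ is at distance at least three from $I$. Then $w$ and all its neighbors have $\gamma=-1$, so $r_w$ tends to a positive limit. Since $w$ is eventually not a leader, $a\ge r_w/(\alpha+1)$ stays bounded below. This contradicts $K(\infty)<\infty$.

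(c) Let $I$ be $\alpha$-sparse and 2-dominating, and choose a near neighbor $v(w)$ for each far type $w$. Fix a small $\eta>0$. Start sufficiently close to a state with support $I$, with all masses positive and with $x_w<\eta x_{v(w)}$ for all far $w$. These states form a non-empty open set.

By Theorem~\ref{thm:stable}, at all times the masses on $I$ are bounded below, $r_u\ge1/\alpha-\eta$ on $I$, and $r_v\le\eta$ for near $v$. While all the ratios $x_w/x_{v(w)}$ are at most $\eta$, we also have $r_w\le\eta$ for far $w$, and so $\|\dot\ell-\gamma(I)\|_\infty\le C\eta$. Since $\gamma_w(I)\le\gamma_{v(w)}(I)-1/\alpha$, the ratios then decrease. So these bounds hold forever, and all masses outside $I$ decay exponentially.
\end{proof}

\section{Discussion and Conclusions}

In the global and local models, a typical population separates into cultures that cannot influence one another. In the global model, and in the local model for non-integer $\alpha$, these cultures also spread over the whole graph. Comparing Corollary~\ref{cor:global} with Theorem~\ref{thm:main} shows the effect of restricting whom people meet: for $\alpha<2$ it raises the minimum distance between survivors from two to three.

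\subsection{Modeling Choices}
The almost-sure statements hold for any starting distribution with a density. They need $\alpha>1$: for $\alpha=1$, every state on a single edge is an equilibrium. We prove them only in continuous time, whereas Theorem~\ref{thm:conv} covers both time conventions.

\subsection{Open Questions}
For integer $\alpha\geq2$ we prove that the limit is almost surely stable, but not that its support is 2-dominating. The obstacle is a type with exactly $\alpha$ leading neighbors, which can drain one of them arbitrarily slowly. For interaction graphs strictly between $\cT$ and the complete graph, Theorem~\ref{thm:seg} bounds the activity and constrains the limit when it exists, but we do not prove convergence. Finally, we determine which outcomes have positive probability but not how likely they are. It would be interesting to find the density of survivors on a long path.

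\appendix
\section{Local Model with Integer $\alpha$: Excluding Borderline Limits}\label{app:int}

\begin{lemma}\label{lem:int}
Let $\alpha\ge2$ be an integer, and let $I$ be an independent set with $\deg_I(v_0)=\alpha$ for some $v_0$. The trajectories that converge to a state with support $I$ have probability zero.
\end{lemma}

A phase may now last for a time $d$ that the earlier phases do not determine. This multiplies the reachable volume by $d$. We show that such a phase also multiplies the Jacobian by almost $d$. The type $v_0$ produces further expansion, for which there is then no room.

\begin{proof}
Consider such a trajectory. By Theorem~\ref{thm:seg} we may assume that $(\alpha-1)K(t)\le(n+2)\log t$ for large $t$. Fix a small $\eps>0$ and then a much smaller $\eta>0$. Choose $t_*$ after which $I\subseteq L$ and $r_v\le\eta$ for all near $v$. Constants $C$ depend only on $n$ and $\alpha$. Constants in $O(\cdot)$ may also depend on $\eps$ and on the trajectory, and $t$ is large in terms of all of these.

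\emph{Step 1: activity at $I$.} Let $h=\sum_{u\in I}r_u(1-\alpha r_u)$ and $H(t)=\int_0^th$. After $t_*$,
\[
\dot\ell_{v_0}\ge-\sum_{u\in I}(1/\alpha-r_u)\ge-2h,
\]
and $h$ is at least a positive constant times $x_{v_0}$. So $e^{2H}\dot H$ is bounded below, and $H(t)\ge\frac13\log t$.

\emph{Step 2: three kinds of intervals.} Lemma~\ref{lem:phase}, with $b$ large, splits $[t_*,t]$ into at most $\eps\log t$ phases. In each phase longer than $\tau+1$, mark a time in its first $\tau+1$ units at which $L$ equals the set of the phase. Discard any mark that has the same set as the preceding mark. We obtain times $s_1<\dots<s_m<s_{m+1}=t$ and sets $J_j=L(s_j)\supseteq I$ for $j\le m$. Here $m\le\eps\log t$, $s_1=O(\log t)$, and $J_j\ne J_{j+1}$. The times at which $L$ differs from the current $J_j$ have total measure $O(\log t)$. Put $d_j=s_{j+1}-s_j$. By~\eqref{eq:drift}, for $s\in[s_j,s_{j+1}]$,
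\begin{equation}\label{eq:pl}
\ell(s)=\sum_{i<j}d_i\gamma(J_i)+(s-s_j)\gamma(J_j)+O(\log t).
\end{equation}

Call an index $j<m$ \emph{forced} if some $v$ with $\deg_{J_j}(v)>\alpha$ has a neighbor $u\in J_j$ such that $\ell_u-\ell_v\le\log^2t$ at time $s_{j+1}$. Since $u$ was a leader at most $O(\log t)$ time earlier, also $\ell_u-\ell_v\ge-O(\log t)$ at that time. So~\eqref{eq:pl} gives
\begin{equation}\label{eq:forced}
d_j\,\gamma_v(J_j)=\sum_{i<j}d_i\big(\gamma_u(J_i)-\gamma_v(J_i)\big)+O(\log^2t),\qquad\text{where }\gamma_v(J_j)\ge\theta .
\end{equation}
Call any other index $j<m$ \emph{short} if $d_j\le t^\eps$, and \emph{free} otherwise.

\emph{Step 3: free intervals expand volume.} We claim that for free $j$,
\begin{equation}\label{eq:gain}
(\alpha-1)\int_{s_j}^{s_{j+1}}(a-h)\,ds\ge(1-\eps)\log d_j .
\end{equation}
Write $J=J_j$. Let $\Psi$ be the largest of the following quantities:
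\begin{itemize}
\item the ratios $x_v/x_u$, for $u\in J\setminus I$ and $v\in T_u$;
\item the values $r_w$, for $w\notin J$ with $\deg_J(w)=0$.
\end{itemize}
Set $\Psi=0$ if there are none. If $\Psi\le\eta$, then $L=J$. Hence $\Psi>\eta$ at time $s_{j+1}$. Whenever $L=J$ we have $\Psi\le(\alpha+1)^2a$. So at some earlier time of the interval $\Psi=O(\log t)/d_j$, which is less than $\Psi_0:=(\log^2t)/d_j$. There is therefore a subinterval on which $\Psi$ climbs from $\Psi_0$ to $\eta$ while staying between these values. We work on this subinterval.

Since $j$ is not forced, \eqref{eq:pl} shows that every ratio $x_v/x_u$ with $\deg_J(v)>\alpha$ stays below $1/t<\Psi_0$. Such ratios never attain the maximum. Put $e_y=|r_y-\mathbf 1_J(y)/\alpha|$. For the remaining ratios $\gamma_v(J)\le0$, and so
\[
\dot\ell_v-\dot\ell_u\le\sum_y(B_{vy}-B_{uy})\big(r_y-\mathbf 1_J(y)/\alpha\big)\le(\alpha-1)\sum_{y\notin I}e_y .
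\]
For the last inequality, note that the term $y=u$ equals $(\alpha-1)e_u$, and the other terms with $y\in J$ are non-positive. For $y\notin J$ we have $B_{vy}-B_{uy}\le\alpha-1$, because $\alpha\ge2$.

Next let $w\notin J$ have $\deg_J(w)=0$. The quantity $1+\dot M_w/M_w$ is a weighted average of $(Br)_z$ over $z\in T_w\cup\{w\}$, and each of these is at least $r_w$. Hence
\[
\frac d{dt}\log r_w\le(Br)_w-r_w\le(\alpha-1)\sum_{y\notin I}e_y .
\]

Finally, $\Psi\le\eta$ implies that $r_y\le\eta$ for $y\notin J$, and that $1/(\alpha r_y)\le1+n\eta$ for $y\in J\setminus I$. So $e_y\le(1+C\eta)r_y(1-\alpha r_y)$ for all $y\notin I$. Altogether, $\frac d{dt}\log\Psi\le(1+C\eta)(\alpha-1)(a-h)$ almost everywhere on the subinterval. Integrating gives~\eqref{eq:gain}, since $d_j>t^\eps$ and $\eta$ is small.

Let $\Pi=\prod_{j\text{ free}}\lfloor d_j\rfloor$. Step 1 and~\eqref{eq:gain} give
\[
(n+2)\log t\ge(\alpha-1)K(t)\ge\tfrac13\log t+(1-\eps)\log\Pi .
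\]
So $\Pi\le t^C$, there are at most $C/\eps$ free indices, and
\begin{equation}\label{eq:jac}
e^{(\alpha-1)K(t)}\ge t^{1/3-C\eps}\,\Pi .
\end{equation}

\emph{Step 4: counting.} The \emph{description} of the trajectory at time $t$ consists of $m$, the sets $J_j$, the kind of each index, a pair $(u,v)$ for each forced index, and $\lfloor d_j\rfloor$ for each free index. From it we estimate $d_1,\dots,d_m$ in order. We use $0$ for short indices, $\lfloor d_j\rfloor$ for free ones, and~\eqref{eq:forced} for forced ones. For the last index we use $d_m=t-\sum_{j<m}d_j+O(\log t)$. Each error is at most $t^\eps$ plus $C$ times the sum of the earlier errors. The total error is thus at most $C^mt^\eps\le t^{C\eps}$. By~\eqref{eq:pl}, $\ell(t)$ lies in a cube of volume $t^{C\eps}$ that is determined by the description.

Let $\mathcal E_t$ be the set of starting points in $\R^n$ for which, for some description with at most $\eps\log t$ indices and at most $C/\eps$ free ones, $\ell(t)$ lies in the corresponding cube and~\eqref{eq:jac} holds. By Lemma~\ref{lem:vol}, each description contributes volume at most $t^{-1/3+C\eps}/\Pi$. Summing $1/\Pi$ over the free lengths gives at most $(1+\log t)^{C/\eps}$. The rest of the description can be chosen in at most $t^{C\eps}$ ways. So if $\eps$ is small enough, the volume of $\mathcal E_t$ tends to zero. Every trajectory under consideration starts in $\mathcal E_t$ for all large integers $t$, and Fatou's lemma finishes the proof.
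\end{proof}

\section{Convergence in Discrete Time (End of the Proof of Theorem~\ref{thm:conv})}\label{app:disc}

In discrete time the right side of~\eqref{eq:model} is the change in one step. Thus $x_u$ is multiplied by $h_u=1+pg_u$, and $p\alpha r_u\le h_u\le n+1$. We first show that $\sum_tD(x(t))<\infty$.

Let $W=x^\top Bx\in[1/n,\alpha]$, and let $W'$ be its value after one step. Jensen's inequality with weights $B_{uv}x_ux_v/W$ gives
\[
\log\frac{W'}W\ge\frac{2G}W,\qquad\text{where } G=\sum_ux_uM_u\log h_u .
\]
Define a stochastic matrix $P$ by $P_{uv}=px_v/M_u$ for $v\in T_u$, with the remaining weight of each row on the diagonal. Then $h_u=\sum_vP_{uv}M_u/M_v$. The weights $x_uM_uP_{uv}$ are symmetric in $u$ and $v$. They equal $px_ux_v$ on edges and are at least $x_u^2$ on the diagonal. With $\psi(s)=s-1-\log s\ge0$, these facts give
\[
G=\sum_{u,v}x_uM_uP_{uv}\,\psi\Big(\frac{M_u}{M_vh_u}\Big).
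\]

Take an edge $uv$, and let $\rho\ge1$ be the ratio of its larger interaction mass to its smaller one. The edge contributes $x_ux_v(\rho-1)^2/\rho$ to $D$. If $\rho\ge8(n+1)$, then one of its two terms in $G$ is at least $px_ux_v\rho/(2n+2)$, because $\psi(s)\ge s/2$ for $s\ge8$.

Otherwise, name the ends so that $x_u\ge x_v$. The terms $(u,v)$ and $(u,u)$ of $G$ both have weight at least $px_ux_v$. Their arguments have ratio $\rho^{\pm1}$, so one of these arguments lies outside $(\rho^{-1/2},\rho^{1/2})$. As $\rho$ is bounded, the value of $\psi$ there is at least a constant times $(\rho-1)^2$.

Hence $G\ge cD$ for some $c=c(n,p)>0$. Since $\log W$ is bounded, $\sum_tD<\infty$.

Each flow satisfies $f_{v\to u}^2\le D$. So the steps tend to zero, and every limit point is an equilibrium. We now repeat the proof of Theorem~\ref{thm:conv} with sums in place of integrals, letting $t_k$ be the last step before the trajectory leaves $U$. Only the final computation changes. For $u\in A$ and $x\in U$ we have $h_u\ge p\kappa$ and $(pg_u)^2\le n^2D/\kappa^2$, so $\log h_u=pg_u+O(D)$. The one-step change of $\sum_{u\in A}c_u\ell_u$ is therefore $p\sum_v(Bc)_vr_v+O(D)$. This is negligible, and we conclude as before. \qed

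\end{document}
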